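\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}
\def\g{\mathfrak g}
\def\k{\mathfrak k}
\def\p{\mathfrak p}
\def\m{\mathfrak m}
\def\A{\mathfrak a}
\def\W{\mathfrak W}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E_\gamma}
\def\I{\mathcal I}
\def\a{\alpha}
\def\d{\,\mathrm d}
\def\e{\mathrm e}
\def\B#1#2{\langle #1,#2\rangle}
\def\pf{\noindent{\bf Proof.} }
\def\QED{{\bf Q.E.D.}\par\vskip 5pt}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Harish-Chandra integrals on symmetric spaces\\[3pt] as nilpotent integrals}

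\bigskip
{\bf Abstract}
\end{center}
Bertola and Prats Ferrer proved that the invariant correlation functions of the Harish-Chandra integral of a compact group are finite sums of Gaussian integrals over a nilpotent subalgebra. We extend their formula to the isotropy representation of an arbitrary Riemannian symmetric space, with arbitrary polynomial insertions. When all root multiplicities are even, as for the $\beta=4$ Itzykson--Zuber integral, the answer is again a finite sum of Gaussian integrals, weighted by an explicit determinant. In general there remains a compact integral attached to the roots of odd multiplicity, and we prove that it cannot be decomposed further. In particular, a purely Gaussian formula exists if and only if all multiplicities are even. For compact groups we also evaluate all correlation functions as explicit finite sums.

\section{Introduction and setting}

Matrix models with two coupled matrices lead to angular integrals. The best understood is that of Harish-Chandra and Itzykson--Zuber \cite{HC,IZ}, in which a compact semisimple group $K$ acts on its own Lie algebra. If $H,J$ lie in a Cartan subalgebra and $F$ is a polynomial invariant under the diagonal adjoint action, then
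\begin{equation}\label{BPF}
\int_K\!\d k\,F(H,kJ)\,\e^{\gamma\B H{kJ}}
=\frac{C}{\gamma^{\dim\mathfrak n_+}}\sum_{w\in\W}\frac{\e^{\gamma\B H{J_w}}}{\Delta(H)\Delta(J_w)}\,
\E\big[F(H+N,J_w-N^\dagger)\big].
\end{equation}
Here $\Delta$ is the product of the positive roots and $\E$ is a Gaussian average over $N$ in the nilpotent subalgebra $\mathfrak n_+$. Formula (\ref{BPF}) was found for the unitary group by Eynard and Prats Ferrer \cite{EP}, extended to the classical groups in \cite{PEDZ}, and proved in general by Bertola and Prats Ferrer \cite{BP}.

Of the three classical ensembles $\beta=1,2,4$ this covers only $\beta=2$, and it covers none of the chiral ones. The natural setting for all of them is the action of $K$ on $\p$ in a Cartan decomposition $\g=\k+\p$.

\begin{question}\label{Q}
For which symmetric spaces are the correlation functions finite sums of Gaussian integrals, and what replaces (\ref{BPF}) for the others?
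\end{question}

Without insertion, the integral is known to be elementary when the root multiplicities are even \cite{CV,BO}, and to be a determinant of Bessel functions for $\mathfrak{su}(p,q)$ \cite{BK}. For $\beta=4$, Br\'ezin and Hikami \cite{BH} computed it in low rank, and Felder and Veselov \cite{FV} wrote its building block as an iterated residue. Berg\`ere and Eynard \cite{BE} found a recursion in the matrix size, as well as non-Gaussian flat integrals for the moments with $\beta=1,2,4$. For the unitary group, Drachov and Morozov \cite{DM} recently gave a procedure that reduces the correlators to the Dunkl kernel. We know of no earlier analogue of (\ref{BPF}) outside the adjoint representation.

We answer Question \ref{Q} completely.
\begin{itemize}
\item Thm.~\ref{main} extends (\ref{BPF}) to every symmetric space and every polynomial insertion, invariant or not. The integral over $K$ becomes a sum of Gaussian integrals over a space $\p_+$ of nilpotent elements, followed by an integral over a subgroup $K_0$. The latter involves only the roots of odd multiplicity, and disappears if there are none.
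\item Thm.~\ref{sharp} shows that this decomposition is the finest possible. If one multiplicity is odd, then no nonzero correlation function is a finite sum of Gaussian integrals with coefficients rational in $H$. For split algebras, such as the one giving $\beta=1$, we have $K_0=K$: there Thm.~\ref{main} is a tautology, and the answer is this negative one.
\item Section \ref{explicit} makes the formula explicit for $\beta=4$, and carries out the Gaussian integration for all compact semisimple groups, the exceptional ones included.
\end{itemize}

The proof in \cite{BP} rests on the Schur decomposition of the complex Lie algebra. We use instead a family of cycles in the complexified orbit on which the exponent is exactly quadratic in the nilpotent directions, together with a uniqueness theorem for the loop equations. Several ideas in the background are classical: localization at the fixed points of a torus \cite{DH}, integration over complex cycles through critical points \cite{Pham,Ross}, and stationary phase on real flag manifolds \cite{DKV}. Loop equations have been applied to these integrals in \cite{EP,PEDZ,BE,DM}.

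\medskip
We now fix the notation. Let $\g_\R=\k_\R+\p_\R$ be a Cartan decomposition of a real reductive Lie algebra. Let $\B{\,}{}$ be an invariant form for which the sum is orthogonal, and which is positive on $\p_\R$ and negative on $\k_\R$. Dropping the subscript $\R$ means complexifying, and a bar denotes conjugation with respect to $\g_\R$. Let $K$ be a compact connected group with Lie algebra $\k_\R$, acting on $\g$ by the adjoint action, and let $K_\C$ be its complexification. We write $kY$ for $Ad_kY$. Haar measures have total mass one.

Let $\A_\R\subset\p_\R$ be maximal abelian, of dimension $r$, and let $M$ be its centralizer in $K$. Let $\Sigma$ be the set of restricted roots, $m_\a$ their multiplicities and $\W$ the Weyl group, acting by $J\mapsto J_w$. An element of $\A$ is \emph{regular} if no root vanishes on it. We use the following standard facts \cite{Hel,Knapp}.
\begin{itemize}
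\item[(a)] There are orthogonal decompositions $\p=\A+\sum_{\a>0}\p_\a$ and $\k=\m+\sum_{\a>0}\k_\a$ with $\dim\p_\a=m_\a$. There are $M$--isomorphisms $\iota:\k_\a\to\p_\a$ with $[\eta,H]=\a(H)\iota\eta$ for $H\in\A$. All these are defined over $\R$.
\item[(b)] For regular $J\in\A_\R$ the orbit $KJ$ has dimension $n=\sum_{\a>0}m_\a$ and meets $\A$ orthogonally, exactly in $\W J$. Its volume is $v\prod_{\a>0}|\a(J)|^{m_\a}$, where, by polar coordinates,
\begin{equation}\label{vol}
v=\frac{(2\pi)^{\dim\p/2}|\W|}{\mathcal Z},\qquad
\mathcal Z:=\int_{\A_\R}\e^{-\B XX/2}\prod_{\a>0}|\a(X)|^{m_\a}\d X .
\end{equation}
\item[(c)] Restriction is an isomorphism $\C[\p]^K\to\C[\A]^\W$. This algebra has real generators $p_1,\dots,p_r$ whose gradients at any regular point of $\A$ form a basis of $\A$. The $\C[\A]^\W$--module $\C[\A]$ has a homogeneous basis $b_1,\dots,b_{|\W|}$.
\item[(d)] On $K$--invariant functions the Laplacian of $\p_\R$ acts as $L=L_\A+\sum_{\a>0}m_\a\,\a(H)^{-1}\partial_\a$, where $L_\A$ is the Laplacian of $\A_\R$ and $\partial_\a$ is the derivative along the vector dual to $\a$.
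\end{itemize}
Polynomials on $\A$ are extended to $\p$ by orthogonal projection. For regular $J$ the $b_j$ span the functions on the $|\W|$ points $J_w$, so the matrix $(b_j(J_w))$ is invertible.

The \emph{correlation functions} are
\begin{equation}
\I_f(H):=\int_K\d k\,f(kJ)\,\e^{\gamma\B H{kJ}},\qquad f\in\C[\p].
\end{equation}
For real regular $J$ they include the insertion of any matrix element of any finite-dimensional representation of $K$. Indeed, averaging over $M$ turns a matrix element into a $K$--finite function on $K/M=KJ$, that is, into a polynomial.

\section{Triangular decompositions}\label{tri}

Let $T$ be a maximal torus of $M$ and let $K_0$ be its centralizer in $K$, a connected group. Choose $h\in i\mathfrak t_\R$ on which no nonzero weight of $T$ in $\g$ vanishes. The eigenvalues of $ad_h$ are real, and we call them \emph{degrees}. According to the sign of the degree,
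\begin{equation}
\k=\k_-+\k_0+\k_+,\qquad \p=\p_-+\p_0+\p_+ .
\end{equation}
The subalgebras $\k_\pm+\p_\pm$ are nilpotent and are exchanged by conjugation. The form pairs only opposite degrees. Put
\begin{equation}
\Sigma_0:=\{\a\in\Sigma:\ m_\a\text{ odd}\},\qquad
\Pi:=\prod_{\a>0}\a^{\lfloor m_\a/2\rfloor},\qquad d:=\deg\Pi ,
\end{equation}
and let $\W_0\subset\W$ be generated by the reflections in the roots of $\Sigma_0$. Both $\Sigma_0$ and $\Pi^2$ are $\W$--invariant.

\begin{lemma}\label{parity}
We have $\dim(\p_\a\cap\p_\pm)=\lfloor m_\a/2\rfloor$, so that $\dim\p_+=d$. The reductive algebra $\g_0=\k_0+\p_0$ has the same Cartan subspace $\A$. Its restricted root system is $\Sigma_0$, which is reduced, and all its multiplicities are $1$.
\end{lemma}
\pf The sum $\mathfrak t+\A$ is a Cartan subalgebra of $\g$. The $T$--fixed part of the restricted root space $\g_\a$ is a weight space for it, and so has dimension at most one. As a $T$--module, $\g_\a$ is isomorphic to $\p_\a$, whose positive and negative parts are conjugate. Hence the fixed part is nonzero exactly when $m_\a$ is odd. Finally, $\Sigma_0$ is the root system of $\g_0$ with respect to $\mathfrak t+\A$, hence reduced. \QED

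Facts (a)--(d) therefore apply also to $\g_0$, $K_0$, $\W_0$. We denote the corresponding constants in (\ref{vol}) by $v_0$ and $\mathcal Z_0$.

\begin{definition}
A \emph{section} is a map $s:\p_+\to\exp\k_+$, depending on a regular $H\in\A$, such that
\[
s(0)=1,\qquad s(N)H=H+N,
\]
and such that $\log s$ is a polynomial in $N$, $H$ and the $1/\a(H)$.
\end{definition}

\begin{lemma}\label{sections}
Sections exist. Moreover, if $J\in\A$ is regular and $Z\in K_0J$, then $Z+\p_-=\exp(\k_-)Z$ and $[\k_\pm,Z]=\p_\pm$.
\end{lemma}
\pf We look for $s=\e^\xi$ with $\xi\in\k_+\cap\sum_\a\k_\a$. In degree $\lambda>0$ the equation $\e^\xi H=H+N$ reads
\[
[\xi_\lambda,H]=N_\lambda-\Big(\sum_{j\ge2}\frac1{j!}\,ad_\xi^{\,j}H\Big)_\lambda .
\]
The right side involves only components of $\xi$ of lower degree, so (a) solves the equation recursively. The same argument with $-h$, together with (a), gives the remaining assertions for $Z=J$. They follow for $Z\in K_0J$ because $K_0$ preserves degrees. \QED

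Fix a section. For $N,V\in\p_+$ put $\theta_N(V):=\partial_Vs(N)\,s(N)^{-1}\in\k_+$. Differentiating $s(N)H=H+N$ gives
\begin{equation}\label{theta}
[\theta_N(V),H+N]=V .
\end{equation}
The new ingredient of our formula is the following polynomial in $N\in\p_+$ and $Y\in\p$:
\begin{equation}\label{D}
D(N,Y):=\det\big(\p_+\to\p_+,\ \ V\mapsto[\theta_N(V),Y]_+\big).
\end{equation}
The subscript denotes the component in $\p_+$.

\begin{lemma}\label{weight}
For $J\in\A$ we have $D(0,J)=\Pi(J)/\Pi(H)$. If $\m$ is abelian, then for all $N\in\p_+$, $N'\in\p_-$ and $k\in K_0$,
\begin{equation}\label{qs}
D(N,kJ+N')=\frac{\det(k|\p_+)}{\det(k|\k_+)}\,\frac{\Pi(J)}{\Pi(H)} .
\end{equation}
\end{lemma}
\pf For $V\in\p_\a\cap\p_+$, (\ref{theta}) and (a) give $[\theta_0(V),J]=\a(J)V/\a(H)$. This proves the first claim.

For the second we may take $J$ regular. Put $Z=kJ$ and define $R_X:\k_+\to\p_+$ by $R_X\eta=[\eta,X]_+$. As $\m=\mathfrak t$, the maps $R_H$ and $R_Z=kR_Jk^{-1}$ are isomorphisms preserving degrees. Since $R_N$ raises degrees and $R_{N'}$ lowers them, $R_{H+N}R_H^{-1}$ and $R_{Z+N'}R_Z^{-1}$ are unipotent. Hence $D=\det(R_{Z+N'}R_{H+N}^{-1})=\det(R_ZR_H^{-1})$, which is (\ref{qs}). \QED

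\section{Integration on the complex orbit}\label{orbit}

In this section and the next, $H$ and $J$ are real and regular. We write
\[
\phi(Y):=\B HY,\qquad N':=-\overline N\in\p_-,\qquad |N|^2:=\B N{\overline N}\qquad(N\in\p_+).
\]
The orbit $\mathcal O=K_\C J$ is a complex manifold of dimension $n$. It carries the $K_\C$--invariant holomorphic form
\[
\Omega_Y(V_1,\dots,V_n):=\mathrm{const}\cdot\det\big(\mathrm{grad}\,p_1(Y),\dots,\mathrm{grad}\,p_r(Y),V_1,\dots,V_n\big),
\]
whose coefficients are polynomials. By (b) and (c) we can choose the constant so that $\Omega$ restricts to a Riemannian volume form on $KJ$.

For $w\in\W$ let $\Gamma_w:=\p_+\times K_0J_w$. By Lemma \ref{parity} its real dimension is $n$. Define on it
\begin{equation}
\Phi(N,Z):=s(N)^{-1}(Z+N').
\end{equation}

\begin{proposition}\label{jac}
The map $\Phi$ sends $\Gamma_w$ into $\mathcal O$, and
\begin{equation}
\phi\circ\Phi=\B HZ-|N|^2,\qquad \Phi^*\Omega=c\,D(N,Z+N')\d N\wedge\!\d Z .
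\end{equation}
Here $\mathrm dN$ is the Lebesgue form, $\mathrm dZ$ is a Riemannian volume form on $K_0J_w$, and $c\ne0$ is a constant.
\end{proposition}
\pf By Lemma \ref{sections}, $Y:=Z+N'$ equals $uZ$ for some $u\in\exp\k_-$. So $\Phi=s^{-1}uZ\in\mathcal O$. Since only opposite degrees pair,
\[
\phi\circ\Phi=\B{H+N}{Z+N'}=\B HZ+\B N{N'}.
\]

The tangent space of $\mathcal O$ at $Z$ is $\p_+\oplus\p_-\oplus[\k_0,Z]$. The differential of $\Phi$ sends a tangent vector $(V,\zeta)$ to $s^{-1}u\,\mathcal L(V,-\overline V,\zeta)$, where $\mathcal L$ is the complex linear endomorphism of $T_Z\mathcal O$ given by
\[
\mathcal L(V,V',\zeta):=u^{-1}\big(V'+\zeta-[\theta_N(V),Y]\big).
\]
As $u^{-1}-1$ lowers degrees, $\mathcal L$ preserves the flag $\p_-\subset\p_-\oplus[\k_0,Z]\subset T_Z\mathcal O$. It is unipotent on $\p_-$, and it is the identity on the middle quotient. On the last quotient $\p_+$ it is the map $V\mapsto-[\theta_N(V),Y]_+$ followed by a unipotent map. Thus $\det\mathcal L=(-1)^dD(N,Y)$.

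By the invariance of $\Omega$, the form $\Phi^*\Omega$ is $\det\mathcal L$ times the restriction of $\Omega_Z$ to the vectors $(V,-\overline V,\zeta)$. Now $T_Z(KJ)$ is the orthogonal sum of $T_Z(K_0J_w)$ and of the real points of $\p_+\oplus\p_-$, and the latter space does not depend on $Z$. Hence $\Omega_Z=\omega\wedge\mathrm dZ$ with a fixed nonzero form $\omega$ of top degree on $\p_+\oplus\p_-$. On the totally real subspace $\{(V,-\overline V)\}$, $\omega$ is a nonzero multiple of $\mathrm dN$. \QED

\section{Gaussian integrals and loop equations}\label{loop}

For a polynomial $G$ on $\p_+\times\p_-$ and $\Re\gamma>0$, set
\begin{equation}
\E[G]:=\frac{\int_{\p_+}\d N\,G(N,N')\,\e^{-\gamma|N|^2}}{\int_{\p_+}\d N\,\e^{-\gamma|N|^2}} .
\end{equation}
This is $G(0,0)$ plus a polynomial in $1/\gamma$ without constant term, and so it is defined for all $\gamma\neq0$. For $\eta\in\k$ let $\nabla_\eta$ be the derivative along the vector field $Y\mapsto[\eta,Y]$.

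\begin{definition}
A family of linear functionals $\Lambda_\gamma$ on $\C[\p]$, with each $\Lambda_\gamma(f)$ holomorphic in $\gamma\in\C^*$, \emph{solves the loop equations} if for all $f\in\C[\p]$, $P\in\C[\p]^K$ and $\eta\in\k$,
\begin{equation}\label{LE}
\Lambda_\gamma(Pf)=P(J)\Lambda_\gamma(f),\qquad
\Lambda_\gamma(\nabla_\eta f+\gamma f\,\nabla_\eta\phi)=0,\qquad
\partial_\gamma\Lambda_\gamma(f)=\Lambda_\gamma(\phi f).
\end{equation}
\end{definition}

\begin{lemma}\label{solutions}
The loop equations are solved by $U_\gamma(f):=\int_{KJ}f\,\e^{\gamma\phi}\,\Omega$ and, for each $w\in\W$, by
\begin{equation}
G^w_\gamma(f):=\Big(\frac{2\pi}\gamma\Big)^{d}\int_{K_0J_w}\d Z\,\e^{\gamma\B HZ}\,
\E\big[D(N,Z+N')\,f(\Phi(N,Z))\big].
\end{equation}
\end{lemma}
\pf By analyticity we may assume $\Re\gamma>0$. The denominator of $\E$ is proportional to $\gamma^{-d}$. So, by Prop.~\ref{jac}, $G^w_\gamma(f)$ equals $\int_{\Gamma_w}\Phi^*(f\e^{\gamma\phi}\Omega)$ up to a factor independent of $f$ and $\gamma$. The first and third equations are then clear for both functionals. Since $\Omega$ is closed and invariant, on $\mathcal O$ we have
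\[
(\nabla_\eta f+\gamma f\nabla_\eta\phi)\,\e^{\gamma\phi}\Omega=\mathrm d\big(f\e^{\gamma\phi}\,i_\eta\Omega\big),
\]
where $i_\eta$ is contraction with the vector field. The second equation follows from Stokes' theorem. There is no boundary term on $\Gamma_w$, because the coefficients of $\Phi^*(f\,i_\eta\Omega)$ grow polynomially in $N$ while $\e^{\gamma\phi\circ\Phi}$ has Gaussian decay. \QED

Choose a real orthonormal basis $e_1,\dots,e_n$ of $\sum\p_\a$ with $e_i\in\p_{\a_i}$, and put $z_i(Y):=\B{e_i}Y$. Let $\nabla_i:=\nabla_{\eta_i}$ with $\eta_i=-\iota^{-1}e_i/\a_i(H)$. Then (a) gives
\begin{equation}\label{hess}
\nabla_i\phi=z_i,\qquad [\eta_i,J_w]=-\frac{\a_i(J_w)}{\a_i(H)}\,e_i,\qquad
\nabla_iz_j(J_w)=-\delta_{ij}\frac{\a_i(J_w)}{\a_i(H)} .
\end{equation}

\begin{lemma}\label{reduce}
For each $f\in\C[\p]$ there are polynomials $c_j(f;\cdot)$, with coefficients rational in $H$, such that every solution of (\ref{LE}) satisfies
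\[
\Lambda_\gamma(f)=\sum_jc_j(f;\gamma^{-1})\,\Lambda_\gamma(b_j).
\]
Moreover $f(J_w)=\sum_jc_j(f;0)\,b_j(J_w)$ for all $w$.
\end{lemma}
\pf By (c) we can write
\begin{equation}\label{div}
f=\sum_jP_jb_j+\sum_iz_ig_i,\qquad P_j\in\C[\p]^K,\quad\deg g_i<\deg f .
\end{equation}
Then (\ref{LE}) and (\ref{hess}) give
\begin{equation}\label{step}
\Lambda_\gamma(f)=\sum_jP_j(J)\Lambda_\gamma(b_j)-\frac1\gamma\,\Lambda_\gamma\Big(\sum_i\nabla_ig_i\Big).
\end{equation}
The $\nabla_i$ do not raise the degree of a polynomial, so we conclude by induction on $\deg f$. \QED

\begin{proposition}\label{unique}
Let $\Lambda_\gamma$ solve the loop equations, and suppose that $\Lambda_{it}(f)=o(t^{-n/2})$ as $t\to+\infty$ for every $f$. Then $\Lambda_\gamma=0$.
\end{proposition}
\pf Choose polynomials $\ell_w$ on $\A$ with $\ell_w(J_{w'})=\delta_{ww'}$. Put $\psi_w(\gamma):=\Lambda_\gamma(\ell_w^3)$ and $\lambda_w:=\phi(J_w)\in\R$. By Lemma \ref{reduce}, the matrix expressing the $\psi_w$ through the $\Lambda_\gamma(b_j)$ tends to the inverse of $(b_j(J_w))$ as $\gamma\to\infty$. Inverting it for large $|\gamma|$, we get for each $f$
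\begin{equation}\label{approx}
\Lambda_\gamma(f)=\sum_wf(J_w)\,\psi_w+O\big(|\gamma|^{-1}\|\psi\|\big).
\end{equation}

Fix $w$ and decompose $q:=(\phi-\lambda_w)\ell_w^3$ as in (\ref{div}). Since $q$ vanishes on $\W J$, all the $P_j(J)$ vanish. Thus $q=\sum z_ig_i$ on the orbit. At any point $J_{w'}$ the definition of $q$ gives
\[
\nabla_jq=0,\qquad \nabla_j^2q=\delta_{ww'}\nabla_jz_j .
\]
Substitute $q=\sum z_ig_i$ and use (\ref{hess}). The first relation yields $g_j(J_{w'})=0$ for all $j$. The second then yields $\nabla_jg_j(J_{w'})=\frac12\delta_{ww'}$. Hence $\sum_j\nabla_jg_j$ takes the value $\frac n2\delta_{ww'}$ at $J_{w'}$. By (\ref{LE}), (\ref{step}) and (\ref{approx}),
\[
\psi_w'-\lambda_w\psi_w=\Lambda_\gamma(q)=-\frac n{2\gamma}\,\psi_w+O\big(|\gamma|^{-2}\|\psi\|\big).
\]

Consequently $\chi_w(t):=t^{n/2}\e^{-it\lambda_w}\psi_w(it)$ satisfies $\|\chi'\|\le c\,t^{-2}\|\chi\|$ for large $t$. Gronwall's inequality gives $\|\chi(t)\|\le\e^{c/t}\|\chi(t')\|$ for $t'>t$, and the right side tends to zero as $t'\to\infty$ by hypothesis. So $\psi(it)=0$ for large $t$. By (\ref{approx}) and analyticity, $\Lambda_\gamma(f)=0$ for all $f$ and $\gamma$. \QED

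\section{The integration formula and its proof}

\begin{theorem}\label{main}
Let $\g_\R$ be any real reductive Lie algebra, and let $s$ be any section, with weight $D$ given by (\ref{D}). For every polynomial $f$ on $\p$, all regular $H,J\in\A$ and all $\gamma\ne0$,
\begin{multline}\label{formula}
\int_K\d k\,f(kJ)\,\e^{\gamma\B H{kJ}}\\
=\frac{C}{\gamma^d\,\Pi(J)^2}\sum_{w\in\W_0\backslash\W}\int_{K_0}\d k\;\e^{\gamma\B H{kJ_w}}\,
\E\Big[D(N,kJ_w+N')\,f\big(s(N)^{-1}(kJ_w+N')\big)\Big].
\end{multline}
The constant is $C=|\W_0|\,\mathcal Z/(|\W|\,\mathcal Z_0)$, where $\mathcal Z$ and $\mathcal Z_0$ are the Macdonald--Mehta integrals (\ref{vol}) of $\g$ and $\g_0$.
\end{theorem}

If $f(Y)=F(H,Y)$ with $F$ invariant under the diagonal action of $K$, hence of $K_\C$, the last factor in (\ref{formula}) is simply $F(H+N,kJ_w+N')$. If all multiplicities are even, then $\W_0$ is trivial and $K_0$ fixes $\p_0=\A$. We obtain the following special case.

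\begin{corollary}\label{even}
Suppose that all $m_\a$ are even, and put $D_w:=D(N,J_w+N')/D(0,J_w)$. For every invariant polynomial $F$ on $\p\times\p$,
\begin{equation}\label{evenformula}
\int_K\d k\,F(H,kJ)\,\e^{\gamma\B H{kJ}}
=\frac C{\gamma^d}\sum_{w\in\W}\frac{\e^{\gamma\B H{J_w}}}{\Pi(H)\Pi(J_w)}\,\E\big[D_w\,F(H+N,J_w+N')\big].
\end{equation}
\end{corollary}

\begin{remark}\label{complex}\rm
The noncompact simple algebras with even multiplicities are the complex ones, $\mathfrak{sl}(r,\mathbb H)$, $\mathfrak{so}(2r+1,1)$ and $\mathfrak e_{6(-26)}$. In the complex case $\p\simeq\k$, $\p_+\simeq\mathfrak n_+$ and $\Pi=\Delta$, and $D_w=1$ by Lemma \ref{weight}. Then (\ref{evenformula}) is exactly the theorem (\ref{BPF}) of \cite{BP}. As there, the left side is entire, and singular $H,J$ are reached by taking limits.
\end{remark}

\noindent{\bf Proof of Thm.~\ref{main}.} Both sides are holomorphic in regular $H,J$, so we may take them real. We claim that
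\begin{equation}\label{claim}
U_\gamma=\sum_{w\in\W_0\backslash\W}G^w_\gamma .
\end{equation}
By Lemma \ref{solutions} and Prop.~\ref{unique}, it suffices to compare the leading terms for $\gamma=it$, $t\to+\infty$.

By (\ref{hess}) and (b), the critical points of $\phi$ on $KJ$ are the $J_w$, $w\in\W$. In the orthonormal basis $e_i$ the Hessian at $J_w$ is diagonal, with entries $-\a_i(H)/\a_i(J_w)$. Put
\[
\kappa_{\a,w}:=\Big(\frac{2\pi\,\a(J_w)}{it\,\a(H)}\Big)^{1/2}\qquad\text{(principal branch)}.
\]
The stationary phase formula for nondegenerate critical points gives
\begin{equation}\label{sp}
U_{it}(f)=\sum_{w\in\W}f(J_w)\,\e^{it\B H{J_w}}\prod_{\a>0}\kappa_{\a,w}^{m_\a}+O(t^{-n/2-1}).
\end{equation}

On the right side of (\ref{claim}), the Gaussian average is $D(0,Z)f(Z)$ plus finitely many terms $t^{-j}a_j(Z)$, with $j\ge1$ and $a_j$ smooth. The orbits $K_0J_w$ have dimension $n-2d$. Their critical points together form the set $\W J$, each point occurring once. Apply stationary phase to these orbits and use Lemmas \ref{parity} and \ref{weight}. Up to an error $O(t^{-n/2-1})$, we obtain the sum over $\W$ of $f(J_w)\e^{it\B H{J_w}}$ multiplied by
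\[
\Big(\frac{2\pi}{it}\Big)^d\,\frac{\Pi(J_w)}{\Pi(H)}\prod_{0<\a\in\Sigma_0}\kappa_{\a,w}
=\prod_{\a>0}\kappa_{\a,w}^{2\lfloor m_\a/2\rfloor}\prod_{0<\a\in\Sigma_0}\kappa_{\a,w}
=\prod_{\a>0}\kappa_{\a,w}^{m_\a}.
\]
This agrees with (\ref{sp}), and (\ref{claim}) follows.

It remains to pass to normalized Haar measures. Since $\dim\p-\dim\p_0=2d$, fact (b) gives
\[
(2\pi)^d\,\frac{\mathrm{vol}(K_0J_w)}{\mathrm{vol}(KJ)}=\frac{(2\pi)^d\,v_0}{v\,\Pi(J)^2}=\frac C{\Pi(J)^2}.
\]
\QED

\begin{remark}\rm
Suppose that the positive roots $\beta_j$ of $\Sigma_0$ are mutually orthogonal. Then $K_0J_w$ is a product of circles, on which
\[
\B HZ=\B H{J_w}+\sum_j\frac{\beta_j(H)\beta_j(J_w)}{\B{\beta_j}{\beta_j}}(\cos\vartheta_j-1).
\]
The Gaussian average in (\ref{formula}) is a trigonometric polynomial in the angles $\vartheta_j$, and each of its Fourier modes integrates to a product of modified Bessel functions. This applies to $\mathfrak{su}(p,q)$ (the integral of \cite{BK}), $\mathfrak{sp}(p,q)$, $\mathfrak{so}^*(2p)$, $\mathfrak{so}(2p,1)$, $\mathfrak{so}(2p,2)$, $\mathfrak e_{6(-14)}$, $\mathfrak e_{7(-25)}$ and $\mathfrak f_{4(-20)}$.
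\end{remark}

\section{Optimality and the answer to Question \ref{Q}}

We now show that the terms of (\ref{formula}) cannot be split into simpler ones. As in the differential Galois approach to integrability \cite{BEG}, we measure a function by the differential system that it satisfies.

Fix a real regular $J$ and set $\gamma=1$, which amounts to rescaling $H$. Let $\mathcal R$ be the field of rational functions of $H\in\A$. By a \emph{module} we mean an $\mathcal R$--vector space of meromorphic functions on a domain in $\A$ that is stable under partial derivatives. The \emph{rank} of a function is the dimension of the module that it generates.

Consider a Gaussian integral
\begin{equation}\label{gauss}
\int_{\R^p}P(H,x)\,\e^{-Q(H,x)}\d x ,
\end{equation}
where $P$ is polynomial and $Q$ is quadratic in $x$, both with coefficients in $\mathcal R$. It equals $\rho_1\rho_2^{-1/2}\e^{\rho_3}$ with $\rho_i\in\mathcal R$, so its rank is at most one.

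Let $\mathcal M$ be the module spanned by all the $\I_f$. For $w\in\W_0\backslash\W$, let $\mathcal M_w$ be the module spanned by the integrals $\int_{K_0}\mathrm dk\,g(kJ_w)\e^{\B H{kJ_w}}$ with $g\in\C[\p_0]$. It contains the $w$--th term of (\ref{formula}).

\begin{theorem}\label{sharp}
We have $\mathcal M=\bigoplus_{w\in\W_0\backslash\W}\mathcal M_w$, and each $\mathcal M_w$ is irreducible of dimension $|\W_0|$. No nonzero correlation function is a finite sum of functions of rank less than $|\W_0|$.
\end{theorem}

\begin{corollary}
The following are equivalent: (i) all $m_\a$ are even; (ii) every correlation function is a finite sum of Gaussian integrals (\ref{gauss}); (iii) some nonzero correlation function is such a sum.
\end{corollary}
Indeed, (i) implies (ii) by Thm.~\ref{main}, (ii) clearly implies (iii), and (iii) forces $|\W_0|=1$ by Thm.~\ref{sharp}.

\medskip
\noindent{\bf Proof of Thm.~\ref{sharp}.}
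\emph{Step 1: dimensions.} Let $P(H,Y)$ be a polynomial on $\A\times\p$ of degree at most $m$ in $H$, and let $P_m$ be its part of degree $m$. Put $\I_P(H):=\int_K\mathrm dk\,P(H,kJ)\e^{\B H{kJ}}$. We call $(P_m(H,J_w))_{w\in\W}$ the \emph{symbol} of $P$.

If the symbol is nonzero, then $\I_P\ne0$. To see this, choose a real regular $H$ at which the symbol is nonzero and the numbers $\B H{J_w}$ are distinct. By (\ref{sp}), $t^{n/2-m}\I_P(itH)$ is a nonzero trigonometric sum plus $O(1/t)$.

Since $(b_j(J_w))$ is invertible, any combination $\sum\rho_j(H)b_j(Y)$ with polynomial coefficients, not all zero, has nonzero symbol for $m=\max\deg\rho_j$. So the $\I_{b_j}$ are independent over $\mathcal R$. They span $\mathcal M$ by Lemma \ref{reduce}, whence $\dim\mathcal M=|\W|$. The same argument for $\g_0$ gives $\dim\mathcal M_w=|\W_0|$. Thm.~\ref{main} shows that $\mathcal M\subset\sum\mathcal M_w$. By counting dimensions, equality holds and the sum is direct. Note also that $\I_{b_j}=b_j(\partial)\I_1$, so that $\I_1$ generates $\mathcal M$.

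\emph{Step 2: the $\W$--translates of a nonzero submodule $\mathcal F$ span $\mathcal M$.} Clearing denominators, we find an element $\I_P\in\mathcal F$ whose symbol has a nonzero component, say at $w$. A derivative $\partial_X$ multiplies the component at $w'$ by $\B X{J_{w'}}$. Hence $\ell_w(\partial)\I_P$ lies in $\mathcal F$ and equals $\I_{P'}$, where the symbol of $P'$ is nonzero at $w$ only.

If $\sigma\in\W$ is represented by $\dot\sigma\in K$, the translate $\I_{P'}(\sigma^{-1}H)$ corresponds to the polynomial $P'(\sigma^{-1}H,\dot\sigma^{-1}Y)$. Its symbol is nonzero at $\sigma w$ only. A nontrivial combination of these $|\W|$ translates with polynomial coefficients therefore has nonzero symbol. So they form a basis of $\mathcal M$.

\emph{Step 3: an irreducible submodule $\mathcal F$ is $\W_0$--stable.} By Step 2, $\mathcal M$ is a sum of irreducible modules, so $\mathcal F$ has a complementary submodule. Let $u$ be the component of $\I_1$ in $\mathcal F$. Since $\I_1$ generates $\mathcal M$, $u$ generates $\mathcal F$. By (d) we have $L\I_1=\B JJ\I_1$, and hence $Lu=\B JJu$.

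Let $\a\in\Sigma_0$, with reflection $\sigma_\a$. The function $u-u\circ\sigma_\a$ is meromorphic on $\A$, solves the same equation, and is odd in the normal coordinate $x=\a(H)/|\a|$. Suppose it is nonzero. Then, near a generic point of the wall $x=0$, its Laurent expansion starts with an odd power $x^\nu$. The coefficient of $x^{\nu-2}$ in the equation gives
\[
\nu(\nu-1+\mu)=0,
\]
where $\mu$ is the total multiplicity of the positive roots proportional to $\a$. Since $\Sigma_0$ is reduced, $\mu$ is odd. So $\nu$ is even, a contradiction. Thus $u$ is $\W_0$--invariant and $\mathcal F$ is $\W_0$--stable.

\emph{Conclusion.} An irreducible $\mathcal F$ has at most $|\W|/|\W_0|$ distinct translates, and they span $\mathcal M$. Hence $\dim\mathcal F\ge|\W_0|$, and each $\mathcal M_w$ is irreducible. Finally, let $0\ne\I_f=\sum u_j$ with all $u_j$ of finite rank. An irreducible submodule of the module generated by $\I_f$ is a subquotient of the direct sum of the modules generated by the $u_j$. By the Jordan--H\"older theorem it is a composition factor of one of them, so some $u_j$ has rank at least $|\W_0|$. \QED

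\section{Explicit formul\ae}\label{explicit}

We first treat the $\beta=4$ Itzykson--Zuber integral. Here $\g_\R=\mathfrak{gl}(r,\mathbb H)$, $K=Sp(r)\subset U(2r)$, $\B XY=\frac12\mathrm{tr}\,XY$, and
\[
\p=\left\{\begin{pmatrix}A&B\\B'&A^T\end{pmatrix}:\ B,B'\text{ antisymmetric}\right\}.
\]
The real points of $\p$ are its Hermitian elements. Let $H=\mathrm{diag}(x,x)$ and $J=\mathrm{diag}(y,y)$, with $x,y$ diagonal of size $r$. Choose $h=\mathrm{diag}(h_1,\dots,h_r,-h_1,\dots,-h_r)$ with $h_1>\dots>h_r>0$. Then $\p_+$ consists of the matrices $N$ with $A$ strictly upper triangular and $B'=0$. We have $N'=-N^\dagger$ and $|N|^2=\sum_{i<j}(|A_{ij}|^2+|B_{ij}|^2)$.

\begin{corollary}
Let $a$ and $a'$ be the upper and lower unitriangular matrices defined by $axa^{-1}=x+A$ and $a'y_wa'^{-1}=y_w-A^\dagger$, and put $g:=a^{-1}a'$. For every invariant polynomial $F$,
\begin{multline}
\int_{Sp(r)}\d k\,F(H,kJk^{-1})\,\e^{\frac\gamma2\mathrm{tr}\,HkJk^{-1}}\\
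=\frac{\prod_{j=1}^r(2j-1)!}{\gamma^{r(r-1)}\Delta(x)^2\Delta(y)^2}\sum_{w\in S_r}\e^{\gamma\,\mathrm{tr}\,xy_w}\,
\E\Big[\det\big((g_{ij})^2\big)_{i,j=1}^r\;F(H+N,J_w-N^\dagger)\Big].
\end{multline}
\end{corollary}
\pf We have $\Pi=\Delta^2$, and Mehta's integral gives $C=\frac1{r!}\prod_{j=1}^r\frac{(2j)!}2=\prod_{j=1}^r(2j-1)!$. It remains to compute $D_w$. We use the section
\[
s=\begin{pmatrix}a&0\\0&a^{-T}\end{pmatrix}\begin{pmatrix}1&S\\0&1\end{pmatrix},\qquad a(Sx-xS)a^T=B,
\]
with $S$ symmetric and zero on the diagonal. Denote $\partial_V$ by a dot, and use $\epsilon=\dot aa^{-1}$ and $\dot S$ as coordinates for $V$. The map $(\epsilon,\dot S)\mapsto V$ is block triangular, with determinant $\Delta(x)^2$.

The upper blocks of $\theta_N(V)$ are $\epsilon$ and $a\dot Sa^T$. Let $X=a'y_wa'^{-1}$ be the upper left block of $Y=J_w-N^\dagger$. The upper left block of $[\theta_N(V),Y]$ is $[\epsilon,X]$ plus a term linear in $\dot S$. The upper right block is
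\[
a\dot Sa^TX^T-Xa\dot Sa^T=a'\,(\Xi y_w-y_w\Xi)\,a'^T,\qquad \Xi:=g^{-1}\dot Sg^{-T}.
\]
So $(\epsilon,\dot S)\mapsto[\theta_N(V),Y]_+$ is block triangular. Its determinant is $\Delta(y)^2$ times the principal minor, on the off-diagonal entries, of the map $S\mapsto g^{-1}Sg^{-T}$ of symmetric matrices. This map has determinant one. By Jacobi's identity, the minor equals the complementary minor of the inverse map $S\mapsto gSg^T$, which is $\det((g_{ij})^2)$. Hence $D_w=\det((g_{ij})^2)$, and Cor.~\ref{even} applies. \QED

\begin{remark}\rm
Take $F=1$ and $w=1$, and put $u_{ij}=-1/(\gamma(x_i-x_j)(y_i-y_j))$. The Gaussian average is $1+2u_{12}$ for $r=2$, and
\[
1+2(u_{12}+u_{13}+u_{23})+4(u_{12}u_{13}+u_{12}u_{23}+u_{13}u_{23})+12\,u_{12}u_{13}u_{23}
\]
for $r=3$. These are the polynomials of \cite{BH}. In particular, the weight $D_w$ cannot be omitted from (\ref{evenformula}).
\end{remark}

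We finally return to a compact semisimple group $K$ acting on its own Lie algebra, as in Remark \ref{complex}. For the classical groups, generating functions of the correlators were computed in \cite{EP,PEDZ}. Since Thm.~\ref{main} requires no invariance, it gives the individual correlators directly, in a form independent of the type. Choose root vectors with $\B{E_\a}{E_{-\a}}=1$.

\begin{corollary}
Let $\rho$ be a finite-dimensional representation of $K$, let $P_0$ be the projector on its zero weight space, and let $\dot w\in K$ represent $w$. Then, as meromorphic functions of $H$ and $J$,
\begin{equation}
\int_K\d k\,\rho(k)\,\e^{\gamma\B H{kJ}}=\frac C{\gamma^d}\sum_{w\in\W}\frac{\e^{\gamma\B H{J_w}}}{\Delta(H)\Delta(J_w)}\,\Psi(H,J_w)\,\rho(\dot w)P_0 ,
\end{equation}
where $\Psi$ is the finite sum
\begin{equation}\label{Psi}
\Psi(H,J)=\sum_{p\ge0}\frac1{(-\gamma)^p}\sum_{\a_1,\dots,\a_p>0}\ \sum_{\tau\in S_p}
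\frac{\rho\big(E_{\a_1}\cdots E_{\a_p}\,E_{-\a_{\tau(p)}}\cdots E_{-\a_{\tau(1)}}\big)}
{\prod_{j=1}^p(\a_1+\dots+\a_j)(H)\;(\a_{\tau(1)}+\dots+\a_{\tau(j)})(J)} .
\end{equation}
\end{corollary}
\pf Take $H,J$ real and generic. Averaging over $T$ replaces $\rho(k)$ by $\rho(k)P_0$, which equals $f(kJ)$ for a matrix-valued polynomial $f$. By analyticity this equality persists for $k\in K_\C$. Write $J_w+N'=s'J_w$ with $s'\in\exp\mathfrak n_-$. The last factor in (\ref{formula}) is then $\rho(s)^{-1}\rho(s')\rho(\dot w)P_0$, and $D=\Delta(J_w)/\Delta(H)$.

Omitting $\rho$, we have $[H,s^{-1}]=s^{-1}N$ and $[s',J_w]=N's'$. Put $N=\sum n_\a E_\a$ and $N'=\sum n'_\a E_{-\a}$. Solving the two relations weight by weight gives
\[
s^{-1}=\sum\frac{n_{\a_1}\cdots n_{\a_p}\,E_{\a_1}\cdots E_{\a_p}}{\prod_j(\a_1+\dots+\a_j)(H)},\qquad
s'=\sum\frac{n'_{\beta_1}\cdots n'_{\beta_p}\,E_{-\beta_p}\cdots E_{-\beta_1}}{\prod_j(\beta_1+\dots+\beta_j)(J_w)} .
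\]
The sums run over all sequences of positive roots, and they are finite because $\mathfrak n_\pm$ act nilpotently. The only nonzero covariances are $\E[n_\a n'_\a]=-1/\gamma$. Wick's theorem therefore gives $\E[s^{-1}s']=\Psi(H,J_w)$. \QED

\end{document}
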